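\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,latexsym,amsthm}
\usepackage[english]{babel}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\alge{\mathfrak{A}}
\newcommand\Ba{\mathfrak{B}}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\Ma{\mathfrak{M}}
\newcommand\oink{\mathcal O}
\newcommand\ad{\mathbb{A}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Tr{\mathrm{Tr}}

\begin{document}

\title{Maximal selectivity through an explicit order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arenas-Carmona determined when an order $\Ha$ in a maximal subfield
of a central simple algebra of prime degree is selective for some
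genus of orders of maximal rank. We give a short proof of his
criterion by writing down the genus: it is that of an order
$\Ha+m\Ma$, with $m$ and $\Ma$ explicit. One elementary computation,
which is the same at all non-split finite places, replaces both the
compactness arguments and the representation theory in the original
proof. We also supply a condition at the real places that is needed
in the quaternion case.
\end{abstract}

\bigskip
\section{Introduction}

Fix a number field $K$, a central simple $K$-algebra $\alge$, and an
order $\Da\subseteq\alge$ of maximal rank, with genus $\mathbb{O}$.
The spinor genera in $\mathbb{O}$ are classified by an abelian
extension $\Sigma/K$, the spinor class field \cite{spinor}. It comes
with a map
$$\rho:\mathbb{O}\times\mathbb{O}\rightarrow\Gal(\Sigma/K),$$
recalled in \S3, for which $\Da'\mapsto\rho(\Da,\Da')$ induces a
bijection between the spinor genera and the Galois group.

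Given a suborder $\Ha\subseteq\Da$, the spinor genera having a member
that contains $\Ha$ correspond to the set
$$\Phi=\{\rho(\Da,\Da')\mid \Da'\in\mathbb{O},\ \Ha\subseteq\Da'\}.$$
One calls $\Ha$ \emph{selective} for $\mathbb{O}$ if
$\Phi\neq\Gal(\Sigma/K)$. If $\Phi$ is a group, which is to say that
the upper and lower representation fields of \cite{max} agree, its
fixed field is the \emph{representation field} $F(\Da|\Ha)$. The table
lists some of the work on selectivity of commutative orders, by year
of first appearance. The mark $[n]^o$ indicates a result on optimal
embeddings.

{\footnotesize
\[
\begin{tabular}{|c|c|c|c|c|}
\hline
Year & Ref. & $\alge$ & $\Da$ & $\Ha$\\
\hline\hline
1936 & \cite{Chevalley} & matrix & maximal & maximal in a maximal subfield\\ \hline
1999 & \cite{CF} & quaternion & maximal & quadratic\\ \hline
2004 & \cite{Chan}, \cite{Guo} & quaternion & Eichler & quadratic\\ \hline
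2010 & \cite{LS} & odd prime degree & maximal & in a maximal subfield\\ \hline
2011 & \cite{comm} & any & maximal & commutative\\ \hline
2022 & \cite{XY}$^o$ & quaternion & any & in a maximal subfield\\ \hline
2026 & \cite{Yang}$^o$ & degree $3$ & maximal & in a maximal subfield\\ \hline
\end{tabular}
\]}

Suppose now that $\dim_K\alge=p^2$ with $p$ prime, and that $\Ha$ has
maximal rank in a maximal subfield $L$. In \cite{max}, Arenas-Carmona
lets $\Da$ vary over all orders of maximal rank containing $\Ha$. He
shows that there is a largest field $F_M(\alge|\Ha)$ among the
$F(\Da|\Ha)$, and that $\Ha$ is selective for some genus precisely
when $F_M(\alge|\Ha)=L$. Our purpose is to give a simpler proof of
these facts (Prop.~\ref{global}) and of his two theorems computing
$F_M$.

\begin{Theorem}\label{th1}
Suppose that $p=2$ and $L\cong K(\sqrt d)$. Then $F_M(\alge|\Ha)=L$ if
$\alge$ and $\left(\frac{-1,d}{K}\right)$ have the same ramified
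places, and $F_M(\alge|\Ha)=K$ if they do not.
\end{Theorem}

The arXiv version of \cite{max} compares only the finite ramified
places. By Hilbert reciprocity this makes no difference if $K$ has at
most one real place. In general the real places must be included, as
the last example in \S3 shows.

For $L/K$ Galois and a finite place $\wp$ that does not split in $L$,
we follow \cite{max} in calling $\Ha$ \emph{asymmetrical} at $\wp$ if
$\Ha_\wp$ is not stable under $\Gal(L/K)$.

\begin{Theorem}\label{th2}
Suppose that $p$ is odd. Then $F_M(\alge|\Ha)=L$ if $L/K$ is Galois
and $\Ha$ is asymmetrical at each finite place where $\alge$ ramifies.
In all other cases $F_M(\alge|\Ha)=K$.
\end{Theorem}

The difficulty in both theorems is to produce an order $\Da$ with
$F(\Da|\Ha)=L$. The only earlier proof we know is the one in
\cite{max}. At finitely many places it lets $\Da_\wp$ tend to
$\Ha_\wp$ in the Hausdorff metric. It then applies a continuity
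principle, which rests on the compactness of the stabilizer of a
maximal order and on the finiteness of the set of maximal orders
containing $\Ha_\wp$. At the other places it appeals to the
representation theory of residual algebras from \cite{comm}. We use
none of this. Instead we write a conjugating element as a sum of $p$
terms in the cyclic algebra and divide it by its largest term
(Lemma~\ref{local}). This treats both kinds of places at once, and it
gives the formula (\ref{order}) for $\Da$.

The idea that $\Da$ should be close to $\Ha$ comes from \cite{max}, as
do the obstruction arising from the normalizer of $\Ha$ and the final
evaluation of local norms. The comparison with the norm group of $L$
is standard, see \cite{spinor} or \cite[Ch.~31]{Voight}. The two tools
in the lemma are classical: one is the separability idempotent of
$L/K$, and the other is the choice of a largest coordinate, as in the
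proof of Gershgorin's circle theorem.

\section{A dominant term principle}

Throughout this section $K$ is a non-archimedean local field, $L/K$ is
a cyclic field extension of degree $p$ with group
$\langle\sigma\rangle$, and
\begin{equation}\label{cyclic}
\alge=\bigoplus_{i=0}^{p-1}Lc^i,\qquad c^p=r\in K^*,\qquad
cac^{-1}=\sigma(a)\quad(a\in L).
\end{equation}
We write $N$ for the reduced norm. For $x=\sum_ix_ic^i$ with
$x_i\in L$, we call $x_0$ the \emph{constant term} of $x$, and we put
$$\|x\|=\max_i|x_i|\,|r|^{i/p},\qquad
\Ba=\{x\in\alge\mid \|x\|\leq1\}.$$
Since $\sigma$ preserves absolute values, $\|\cdot\|$ is
multiplicative on the group $\bigcup_iL^*c^i$, so that
$\|xy\|\leq\|x\|\,\|y\|$ on $\alge$. Hence the lattice $\Ba$ is an
order containing $\oink_L$, and the reduced characteristic polynomials
of its elements have coefficients in $\oink_K$. In particular
$N(1+f\Ba)\subseteq1+f\oink_K$ for $f\in\oink_K$.

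Let $\Ha$ be an order of maximal rank in $L$. Take a $K$-basis
$a_1,\dots,a_p$ of $L$ contained in $\Ha$, and let $b_1,\dots,b_p$ be
the dual basis for the trace form. Duality says that the matrix
$(\sigma^i(b_j))$ is the inverse transpose of $(\sigma^i(a_j))$.
Therefore $\sum_ja_j\sigma^i(b_j)$ is $1$ for $i=0$ and $0$ for
$0<i<p$. Equivalently,
\begin{equation}\label{proj}
\sum_ja_jxb_j=x_0\qquad\text{for all }x\in\alge.
\end{equation}
Let $f$ and $m$ be non-zero elements of $\oink_K$ satisfying
\begin{equation}\label{m}
mb_1,\dots,mb_p\in f\oink_L.
\end{equation}
Then $m\oink_L\subseteq\Ha$, because $ma=\sum_j\Tr(amb_j)a_j$ for
$a\in L$.

\begin{lemma}\label{local}
Let $u\in\alge^*$ satisfy $u^{-1}\Ha u\subseteq\Ha+m\Ba$. Then $u=vw$,
where $v\in L^*c^i$ for some $i$ with $\sigma^i(\Ha)=\Ha$, and $N(w)$
is a unit congruent to $1$ modulo $f$.
\end{lemma}

\begin{proof}
Let $v=u_ic^i$ be a term of $u$ for which $\|v\|$ is largest, and put
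$w=v^{-1}u$. Then $w\in\Ba$ and $w_0=1$.

Take any $h\in v^{-1}\Ha v=\sigma^{-i}(\Ha)$. By hypothesis
$w^{-1}hw-k\in m\Ba$ for some $k\in\Ha$. Multiplying on the left by
$w$ gives $hw-wk\in m\Ba$. The constant term of $hw-wk$ is $h-k$, so
$h-k\in m\oink_L$. Consequently
$$h\in\Ha\qquad\text{and}\qquad w^{-1}hw-h\in m\Ba.$$
The first relation shows that $\sigma^{-i}(\Ha)\subseteq\Ha$, and
equality holds because $\sigma$ has finite order. The second relation
therefore applies to $h=a_j$. Using (\ref{proj}) for $x=w$ and for
$x=1$, and then (\ref{m}), we get
$$w^{-1}-1=\sum_j(w^{-1}a_jw-a_j)\,b_j\in f\Ba.$$
Thus $w\in\Ba^*$ and $N(w)^{-1}\in1+f\oink_K$.
\end{proof}

\section{Determination of $F_M$}

From here on $K$ is a global field, and $S$ is a non-empty set of
places that includes the archimedean ones. Orders are taken over the
ring $\oink_K$ of $S$-integers, whose integral closure in $L$ is
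$\oink_L$. As in \S1, the algebra $\alge$ has prime degree $p$, and
$\Ha$ has maximal rank in the maximal subfield $L$. We write $J_K$ and
$J_L$ for the idele groups, and $L_\wp=L\otimes_KK_\wp$. For an order
$\Da\supseteq\Ha$ of maximal rank, put
$$H(\Da|\Ha)=\{N(u)\mid u\in\alge_\ad^*,\
u_\wp^{-1}\Ha_\wp u_\wp\subseteq\Da_\wp\text{ for all }\wp\notin S\}.$$
By definition, $\Sigma$ is the class field of $K^*H(\Da|\Da)$, and
$\rho(\Da,u\Da u^{-1})$ is the Artin symbol of $N(u)$; see
\cite{spinor} or \cite[\S2]{comm}. Since $H(\Da|\Ha)$ is stable under
multiplication by $H(\Da|\Da)$, the preimage of $\Phi$ in $J_K$ is
$K^*H(\Da|\Ha)$. So $F(\Da|\Ha)$ is defined exactly when
$K^*H(\Da|\Ha)$ is a group, and it is then the class field of this
group. The reduced norm restricts to the usual norm on $J_L$, and
$J_L$ centralizes $\Ha$, whence
\begin{equation}\label{lower}
N(J_L)\subseteq H(\Da|\Ha).
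\end{equation}

We use the following facts from class field theory
\cite[Ch.~XII--XIII]{weil}. If $L/K$ is not Galois, then
$K^*N(J_L)=J_K$. If it is Galois, then $K^*N(J_L)$ has index $p$, its
class field is $L$, and its intersection with $K_\wp^*$ is
$N(L_\wp^*)$. The groups $N(L_\wp^*)$ are open, they contain all units
at finite unramified places, and an idele whose components all lie in
them belongs to $N(J_L)$.

Suppose that $L/K$ is Galois, with group $\langle\sigma\rangle$. Then
$\alge$ has a presentation (\ref{cyclic}), and $\alge_\wp$ splits if
and only if $r\in N(L_\wp^*)$ \cite[\S30]{reiner}. The minimal
polynomial of $c$ is $X^p-r$, so $N(c)=(-1)^{p-1}r$. After scaling $c$
we may assume $r\in\oink_K$. Choose a non-zero $f\in\oink_K$ divisible
by the conductor of $L/K$, so that at each $\wp\notin S$ the units
congruent to $1$ modulo $f$ lie in $N(L_\wp^*)$. Choose a basis
$a_1,\dots,a_p\in\Ha$ of $L/K$, and a non-zero $m\in\oink_K$
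satisfying (\ref{m}) for the dual basis. We define
\begin{equation}\label{order}
\Da_0=\Ha+m\Ma,\qquad\text{where}\quad
\Ma=\bigoplus_{i=0}^{p-1}\oink_Lc^i.
\end{equation}
This is an order of maximal rank, since $\Ma$ is one and
$\Ha\subseteq\Ma$.

\begin{proposition}\label{global}
Consider the following conditions:
\begin{enumerate}
\item[\rm(a)] $L/K$ is Galois.
\item[\rm(b)] $N(\alge_\wp^*)=N(L_\wp^*)$ for every $\wp\in S$.
\item[\rm(c)] $N(c)\in N(L_\wp^*)$ for every non-split $\wp\notin S$
with $\sigma(\Ha_\wp)=\Ha_\wp$.
\end{enumerate}
If they all hold, then $F(\Da_0|\Ha)=F_M(\alge|\Ha)=L$, and $\Ha$ is
selective for the genus of $\Da_0$. If not, then $F(\Da|\Ha)=K$ for
every order $\Da\supseteq\Ha$ of maximal rank, so that
$F_M(\alge|\Ha)=K$ and $\Ha$ is selective for no genus.
\end{proposition}

\begin{proof}
If (a) fails, then $K^*H(\Da|\Ha)=J_K$ by (\ref{lower}). Suppose that
(a) holds and that (b) or (c) fails at $\wp$. Pick $y\in\alge_\wp^*$
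with $N(y)\notin N(L_\wp^*)$, taking $y=c$ if $\wp\notin S$. Regard
$y$ as an adele with all other components $1$. The group generated by
$y$ and $J_L$ normalizes $\Ha$ at every place outside $S$. Hence
$K^*H(\Da|\Ha)$ contains the group generated by $N(y)$ and
$K^*N(J_L)$. That group is $J_K$, as $K^*N(J_L)$ has prime index and
does not contain $N(y)$.

Now let all three conditions hold. We claim that every
$N(u)\in H(\Da_0|\Ha)$, with $u$ as in the definition of this set, is
a local norm at every place $\wp$. This is trivial if $\wp$ splits in
$L$, and it follows from (b) if $\wp\in S$. At any other place
$\Ma_\wp\subseteq\Ba$, because $|r|\leq1$, so Lemma~\ref{local} applies
to $u_\wp$. By the choice of $f$ it gives
$$N(u_\wp)\in N(c)^iN(L_\wp^*),\qquad 0\leq i<p,\qquad
\sigma^i(\Ha_\wp)=\Ha_\wp.$$
Either $i=0$, or $\sigma^i$ generates the Galois group and (c) applies.
This proves the claim. Together with (\ref{lower}) it yields
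$H(\Da_0|\Ha)=N(J_L)$, so $F(\Da_0|\Ha)=L$. Finally, (\ref{lower})
shows that every field $F(\Da|\Ha)$ is contained in $L$.
\end{proof}

In the two theorems, $K$ is a number field and $S$ is its set of
archimedean places.

\subparagraph{Proof of Theorem \ref{th1}}
Here (a) holds, $\alge\cong\left(\frac{r,d}{K}\right)$, and $N(c)=-r$.
Each $\Ha_\wp$ is stable under $\sigma$, since $\sigma(h)=\Tr(h)-h$.
At a place that splits in $L$, conditions (b) and (c) impose nothing,
and both algebras in the theorem split. At a finite non-split place,
(c) says that the Hilbert symbol $(-r,d)_\wp$ is $1$, that is,
$(r,d)_\wp=(-1,d)_\wp$. An infinite non-split place is a real place
with $d<0$. There $\left(\frac{-1,d}{K}\right)$ ramifies and
$N(L_\wp^*)=\R_{>0}$, so (b) says that $\alge$ ramifies too. Thus (b)
and (c) hold exactly when the two algebras have the same ramified
places. \qed

\subparagraph{Proof of Theorem \ref{th2}}
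By Proposition~\ref{global} only the Galois case remains. Since $p$ is
odd, the infinite places split in $L$, which gives (b). Moreover
$N(c)=r$, and $r\notin N(L_\wp^*)$ exactly when $\alge$ ramifies at
$\wp$. Such a place is finite and non-split, so (c) says that $\Ha$ is
asymmetrical at each of them. \qed

\begin{remark}
For general $K$ and $S$ the same two proofs apply. Since
$N(\alge_\wp^*)=K_\wp^*$ at non-archimedean places, (b) only adds the
requirement that the non-archimedean places in $S$ split in $L$. If
$p=\mathrm{char}\,K=2$, then $N(c)=r$, and the condition of
Theorem~\ref{th1} is to be read as saying that $L/K$ is separable and
$\alge$ is split. Proposition~\ref{global} also holds for sheaves of
orders on a projective curve, the case $S=\emptyset$ of
\cite[\S2]{comm}. To define $\Da_0$ there, pick a place $\wp_0$ that
splits in $L$, use (\ref{order}) away from $\wp_0$, and take at
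$\wp_0$ any local order of maximal rank containing $\Ha_{\wp_0}$. The
proof is unchanged, as it asks nothing of $\Da_0$ at split places.
\end{remark}

\begin{example}
Let $\alge=\left(\frac{-1,-1}{\Q}\right)$, with its usual generators
$\mathbf{i}$ and $\mathbf{j}$, and let $\Ha=\Z[\mathbf{i}]$. The basis
dual to $1,\mathbf{i}$ is $1/2,-\mathbf{i}/2$, so we may take
$c=\mathbf{j}$, $f=4$ and $m=8$. Hence $\Z[\mathbf{i}]$ is represented
by exactly half of the spinor genera in the genus of
$\Z[\mathbf{i}]+8\Z[\mathbf{i}]\mathbf{j}$.
\end{example}

\begin{example}
Let $K=\Q(\sqrt5)$, $d=-1$ and $\alge=\mathbb{M}_2(K)$. Since $2$ is
inert in $K$, the algebra $\left(\frac{-1,-1}{K}\right)$ is unramified
at all finite places, just as $\alge$ is. However,
$N(\alge_\wp^*)=\R^*$ at both real places, so every spinor class field
for $\alge$ is totally real and cannot contain $L=K(\sqrt{-1})$. Thus
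$F_M(\alge|\Ha)=K$, and the real places cannot be left out of
Theorem~\ref{th1}.
\end{example}

\end{document}
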